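\documentclass{amsart}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\title[The smallest tails of conjugate functions]{The smallest tails of conjugate functions under a gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly how small the distribution function of $\tilde f$ on an arc can be when a real-valued $f\in L^1$ has a positively oriented gap of width $\pi$ there. It always dominates a positive decreasing function $\Delta$ with
$$
\Delta(\lambda)\le\int_\lambda^\infty\Delta(x)\,dx,\qquad \int_1^\infty\Delta(x)\log x\,dx<\infty,
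$$
and every such $\Delta$ dominates a multiple of one of these distribution functions. This strengthens the theorem of Norrbo and Virtanen that $Y(\tilde f)$ is not integrable for convex $Y\ge0$ with $\int_0^\infty Y(x)e^{-x}dx=\infty$. We deduce optimal pointwise tail bounds and a necessary and sufficient condition on an increasing $Y$, with no convexity assumption. We also characterize the compact sets in the plane which, as essential ranges of $f$, force $\exp|\tilde f|\notin L^1$.
\end{abstract}

\maketitle

\section{Introduction}

The conjugate function $\tilde f$ of a bounded real-valued function on the unit circle $\T$ need not be bounded, but its tails decay exponentially. Zygmund \cite{Z} showed that
\begin{equation}\label{e:Z}
\exp(\alpha|\tilde f|)\in L^1(\T)\quad\text{if}\quad\alpha\|f\|_\infty<\pi/2,
\end{equation}
and the formula of Stein and Weiss \cite{SW} for indicator functions shows that $\pi/2$ is the right constant. The obstruction at the endpoint is a gap of width $\pi$ in the essential range. Local results of this kind are due to Clancey, for two-valued functions, and to Shargorodsky, for gaps wider than $\pi$; see the account in \cite[Section~1]{NV}.

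For an arc $I$, write
$$
D_I(\lambda)=m\{\zeta\in I:\tilde f(\zeta)>\lambda\},
$$
where $m$ is normalized Lebesgue measure. Gissy, Miihkinen, and Virtanen \cite[Theorem~1]{GMV} proved that a bounded $f$ with a gap of width $\pi$ satisfies
\begin{equation}\label{e:GMV}
D_\T(\lambda)\ge ce^{-\lambda},\qquad\lambda\ge0,
\end{equation}
and hence $\exp(\tilde f)\notin L^1(\T)$. They asked whether this theorem holds for unbounded functions \cite[Open Problem~2]{GMV}.

Norrbo and Virtanen \cite[Theorem~4.5]{NV} recently extended the nonintegrability statement to the class $\G(I)$ of real-valued $f\in L^1(\T)$ with a positively oriented $\pi$-gap on $I$ (see Section~\ref{sec:prelim}). They showed that
\begin{equation}\label{e:NV}
Y(\tilde f)\notin L^1(I)
\end{equation}
for $f\in\G(I)$ and all convex $Y\ge0$ with $\int_0^\infty Y(x)e^{-x}dx=\infty$. In terms of $D_I$, their proof yields the integrated estimate
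\begin{equation}\label{e:int}
\int_\lambda^\infty D_I(x)\,dx\ge ce^{-\lambda}.
\end{equation}
It leaves open whether \eqref{e:GMV} itself holds for unbounded $f$, and whether convexity is needed in \eqref{e:NV}.

We show that \eqref{e:GMV} fails in $\G(I)$, and we find its exact replacement. Call a decreasing function $\Delta\colon[0,\infty[\,\to\,]0,\infty[$ \emph{admissible} if
\begin{equation}\label{e:adm}
\Delta(\lambda)\le\int_\lambda^\infty\Delta(x)\,dx\quad\text{for all }\lambda\ge0,
\qquad
\int_1^\infty\Delta(x)\log x\,dx<\infty.
\end{equation}
If $\Delta$ is the tail of a random variable, this says that the mean excess over every level is at least $1$ and that the variable is in $L\log L$. Our main result consists of Theorems~\ref{thm:local} and~\ref{thm:converse}:
\begin{quote}\itshape
For every $f\in\G(I)$ there is an admissible $\Delta$ with $D_I\ge\Delta$. For every admissible $\Delta$ there is $f\in\G(I)$ with $D_\T\le C\Delta$.
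\end{quote}

The first statement contains \eqref{e:int}, and hence \eqref{e:NV}. It also gives
$$
\log\frac1{D_I(\lambda)}=o(e^\lambda),\qquad\lambda\to\infty,
$$
and this doubly exponential bound is optimal. For $f\in L^p$, $1<p<\infty$, the optimal bound is $e^{p\lambda/(p-1)}D_I(\lambda)\to\infty$; see Corollary~\ref{cor:rates}. Nevertheless, $D_I(\lambda)\ge ce^{-\lambda}$ can fail only on a sequence of intervals whose separations grow at least like a tower of exponentials (Corollary~\ref{cor:sparse}). It holds for all $\lambda\ge0$ if $f$ is bounded on $I$ from one side.

Next, we find all increasing $Y\ge0$ for which \eqref{e:NV} holds throughout $\G(I)$. By Theorem~\ref{thm:Y}, it is necessary and sufficient that
$$
\Phi(x)-\Phi'(x)\le Y(x)+x\log(1+x),\qquad x\ge0,
$$
have increasing convex Lipschitz solutions $\Phi$ with $\Phi(0)$ arbitrarily large. There is a similar criterion for each $L^p$. For instance, \eqref{e:NV} holds for
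$$
Y=\sum_ke^{\lambda_k}\chi_{]\lambda_k,\infty[}
$$
when $\lambda_k=k^3$ or $\lambda_k=\exp(\exp k)$, although the theorem of \cite{NV} applies to no convex minorant of $Y$. It fails when $\lambda_{k+1}=\exp\lambda_k$.

Finally, Open Problem~3 of \cite{GMV} concerns a converse to \eqref{e:Z} for bounded complex-valued functions, and it is suggested there to look for one in terms of the essential range $K$. By \cite[Corollary~5.2]{NV}, $\exp|\tilde f|$ is not integrable if a strip of width $\pi$ separates $K$. Theorem~\ref{thm:complex} completes this partial answer: every other nonempty compact set is the essential range of a function with $\exp|\tilde f|\in L^1(\T)$.

For the lower bound, we restrict the analytic function with boundary values $f+i\tilde f$ to a sector and study the logarithmic potential of its boundary distribution. Such potentials were applied to the Hilbert transform by Matsaev, Ostrovskii, and Sodin \cite{MOS}, and Ess\'en, Shea, and Stanton \cite{ESS} related integrals of the counting function over lines to $L\log L$. We combine Harnack's inequality in a half-strip and in a half-plane through a differential equation. For the converse, we conjugate a symmetric decreasing function, as Gross did in \cite{Gr}, after modifying it so as to open a gap. The complex case uses repeated insertion of rapidly oscillating functions, a device familiar from the construction of analytic disks; see \cite{BS}.

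Section~\ref{sec:prelim} fixes notation. The two halves of the main result are proved in Sections~\ref{sec:local} and~\ref{sec:converse}. Section~\ref{sec:Y} treats $Y$-integrability, and Section~\ref{sec:complex} complex-valued functions.

\section{Preliminaries}\label{sec:prelim}

The words increasing and decreasing are used in the weak sense. An arc is parametrized counterclockwise by an interval of length at most $2\pi$. Following \cite{NV}, a real-valued $f\in L^1(\T)$ has a \emph{positively oriented $\pi$-gap} on $I$ if, after subtracting a constant, $|f|\ge\pi/2$ a.e.\ on $I$ and some density point of $I\cap\{f\ge\pi/2\}$ precedes some density point of $I\cap\{f\le-\pi/2\}$. The hypothesis of \cite[Theorem~4.5]{NV} implies this. A gap on the whole circle is positively oriented once the circle is cut at a suitable point. The constant does not affect $\tilde f$, and we take it to be zero.

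We use standard Hardy space theory as in \cite{Ga}. In particular, the Herglotz integral
$$
G(z)=\int_\T\frac{\zeta+z}{\zeta-z}f(\zeta)\,dm(\zeta)
$$
belongs to $H^{1/2}$, its real part is the Poisson integral $P[f]$, and its nontangential boundary function is $G^*=f+i\tilde f$. Conjugation maps $L\log L$ into $L^1$, and $L^p$ into itself for $1<p<\infty$. We use Harnack's inequality mostly in the following form: if $h\ge0$ is harmonic in the upper half-plane, then $yh(iy)$ increases with $y$.

If $\Delta$ is admissible, then so is $c\Delta(\cdot+s)$ for $c>0$ and $s\ge0$.

\begin{lem}\label{lem:adm}
Let $\Delta$ be admissible and $S(\lambda)=\int_\lambda^\infty\Delta$. Then $e^\lambda S(\lambda)$ is increasing and $\int_1^\infty S(\lambda)\,d\lambda/\lambda<\infty$. Moreover, $\Delta$ has an admissible $C^1$ minorant with strictly negative derivative.
\end{lem}

\begin{proof}
The first two assertions follow from $S+S'\ge0$ and Fubini's theorem. The average $\Delta_1(\lambda)=\int_0^\infty\Delta(\lambda+s)se^{-s}ds$ is an admissible $C^1$ minorant, and
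\[
\Delta_1'(\lambda)=\int_0^\infty\bigl(\Delta(\lambda+s)-\Delta(\lambda+1)\bigr)(s-1)e^{-s}ds<0.\qedhere
\]
\end{proof}

\section{Local results}\label{sec:local}

Fix $f\in\G(I)$. Choose $t_0<t_1<t_2<t_3$ in the interior of $I$ such that $G$ has a finite radial limit at each $e^{it_j}$, and
$$
\Re G^*(e^{it_1})\ge\pi/2,\qquad\Re G^*(e^{it_2})\le-\pi/2.
$$
Let $\Omega=\{re^{it}:0<r<1,\ t_0<t<t_3\}$, let $\varphi$ map $\D$ conformally onto $\Omega$, and put $z_0=\varphi(0)$. Choose $M>0$ so that $|G|\le M$ at $z_0$ and on the four radii ending at the points $e^{it_j}$.

By subordination, $H=G\circ\varphi\in H^{1/2}$. Let $\mu$ be the image of $m$ under $H^*$, and set
$$
T(\lambda)=\mu\{w:\Im w>\lambda\},\qquad\Sigma=\{w:|\Re w|<\pi/2,\ \Im w>M\}.
$$
Since $\varphi$ extends conformally across the preimages of the three open sides of $\Omega$, we have $H^*=G^*\circ\varphi$ a.e., where $G^*=G$ on the radial sides. On the circular side, the harmonic measure of $\Omega$ at $z_0$ is dominated by that of $\D$. Hence
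\begin{equation}\label{e:T}
\mu(\Sigma)=0,\qquad T(\lambda)\le CD_I(\lambda)\quad\text{for }\lambda\ge M.
\end{equation}

The orientation of the gap enters only in the following lemma.

\begin{lem}\label{lem:meet}
The set $G(\Omega)$ meets $\Sigma$.
\end{lem}

\begin{proof}
Suppose not. Let $\Psi(x+iy)=e^y\cos x$ for $|x|<\pi/2$, and $\Psi=0$ elsewhere. This function is continuous and subharmonic in $\C$. Thus $\Psi\circ G$ is subharmonic in $\Omega$, is at most $e^M$ there, and has nontangential limit $0$ a.e.\ on the circular side. It is therefore at most $e^M$ times the harmonic measure of the radial sides. In particular, $\Psi(G(re^{it}))\to0$ uniformly for $t_1\le t\le t_2$ as $r\to1$.

Let $\ell$ be the segment with endpoints $w_\pm=\pm i(M+1)$. Since $\Psi\ge e^{-M-1}$ on $\ell$, we can fix $r<1$ such that
$$
G(re^{it})\notin\ell\quad(t_1\le t\le t_2),\qquad\Re G(re^{it_2})<0<\Re G(re^{it_1}).
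$$
Consider the image under $G$ of the positively oriented boundary of the sector $\{\rho e^{it}:0<\rho<r,\ t_1<t<t_2\}$. The image of the two radii runs from $G(re^{it_2})$ to $G(re^{it_1})$ within $\{|w|\le M\}$. Replacing it by a straight segment does not change the winding numbers about $w_\pm$. The new curve crosses $\ell$ exactly once, from left to right, so its winding number about $w_+$ exceeds that about $w_-$ by one. By the argument principle, $G$ takes the value $w_+\in\Sigma$ in $\Omega$, a contradiction.
\end{proof}

Define
$$
N(w)=\int_\C\log|\xi-w|\,d\mu(\xi)-\log|H(0)-w|,\qquad q(y)=N(iy).
$$
By Jensen's inequality for $H-w\in H^{1/2}$, we have $N(w)\ge0$, with strict inequality if $w\in H(\D)$. By \eqref{e:T}, $N$ is harmonic in $\Sigma$, and by Lemma~\ref{lem:meet} it does not vanish identically there. So $q$ is positive and continuous on $]M,\infty[$.

\begin{lem}\label{lem:q}
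We have $\int_M^\infty q<\infty$. There is an absolute constant $0<\epsilon\le1/8$ such that, for $a\ge M+1$,
\begin{align}
q(a+t)&\ge\tfrac12e^{-t}q(a),&&t\ge0,\label{e:q1}\\
8\epsilon\,q(a)&\le\int_{a+t}^{a+2t}q+\int_a^{a+t}T,&&t\ge1.\label{e:q2}
\end{align}
If $f$ is bounded above or below on $I$, then also $q(a)\le CT(a)$ for all $a\ge M+1$.
\end{lem}

\begin{proof}
The function
$$
L_R(w)=\int_{-R}^R\log\frac{|w-iy|}{|y|}\,dy
$$
is continuous and of logarithmic growth, and $L_R(w)\to\pi|\Re w|$ locally uniformly as $R\to\infty$. Let $N_r\ge0$ be defined like $N$, with $H(rz)$ in place of $H(z)$. Then
$$
\int_{-R}^RN_r(iy)\,dy=\int_\T L_R(H(r\zeta))\,dm(\zeta)-L_R(H(0)).
$$
This increases with $R$ to a limit which is at most $\pi\int_\T|\Re H(r\zeta)|\,dm\le\pi P[|f|](z_0)$. For fixed $R$, the functions $L_R(H(r\zeta))$ are uniformly integrable because $H\in H^{1/2}$. Letting $r\to1$ gives $\int_{-R}^Rq\le\pi P[|f|](z_0)$, so $q$ is integrable.

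The map $w\mapsto\sin(w-iM)$ takes $\Sigma$ conformally onto the upper half-plane. By Harnack's inequality, $q(y)\sinh(y-M)$ is increasing, which gives \eqref{e:q1}.

The Green function of the half-plane $\Pi=\{\Im w>a\}$ is
$$
g(w,\xi)=\frac12\log\Bigl(1+\frac{4rs}{|w-\xi|^2}\Bigr)\le\log\Bigl|\frac{r+s}{r-s}\Bigr|,\qquad r=\Im w-a,\quad s=\Im\xi-a.
$$
Put $U(w)=\int_\Pi g(w,\xi)\,d\mu(\xi)$. Adding $U$ to $N$ replaces $\mu|_\Pi$ by its reflection in $\partial\Pi$, so $h=N+U$ is harmonic and nonnegative in $\Pi$. For $r\ge1$, Harnack's inequality gives
$$
\frac{q(a+1)}r\le\frac{h(i(a+1))}r\le q(a+r)+U(i(a+r)).
$$
We integrate over $t\le r\le2t$. Since
$$
\int_t^{2t}\log\Bigl|\frac{r+s}{r-s}\Bigr|\,dr\le C\min\{s,t\},\qquad\int_\Pi\min\{\Im\xi-a,t\}\,d\mu(\xi)=\int_a^{a+t}T,
$$
and $q(a+1)\ge q(a)/(2e)$, we obtain \eqref{e:q2}.

Suppose that $f$ is bounded above on $I$; the other case is symmetric. Then $\Re G\le B$ in $\Omega$ for some $B$. Let $w=B+1+i(a+1)$. The function $H-w$ has negative real part and hence is outer, so $N(w)=0$. For $\xi\in\Pi$ with $\Re\xi\le B$, we have $|w-\xi|\ge1$ and $s\le1+|w-\xi|$, so $g(w,\xi)\le\log3$. By Harnack's inequality,
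\[
q(a)\le2e\,h(i(a+1))\le C_Bh(w)\le C_BT(a)\log3.\qedhere
\]
\end{proof}

We now pass from these inequalities to an admissible function. Put $\lambda_0=M+1$, and let $S$ be the locally absolutely continuous solution of
\begin{equation}\label{e:ode}
S'=-\min\{S,\epsilon^{-2}T\},\qquad S(\lambda_0)=q(\lambda_0).
\end{equation}
It exists on $[\lambda_0,\infty[$ because the right side is Lipschitz in $S$. It is positive, since $S'\ge-S$, and decreasing.

\begin{lem}\label{lem:ode}
We have $\displaystyle\int_{\lambda_0}^\infty S(\lambda)\,\frac{d\lambda}\lambda\le\frac1\epsilon\int_{\lambda_0}^\infty q$.
\end{lem}

\begin{proof}
Call $b\ge\lambda_0$ \emph{good} if $S(b)\le q(b)$. The point $\lambda_0$ is good. It therefore suffices to find, for each good $b$, a point $b'\ge b+1$, either good or infinite, with
\begin{equation}\label{e:step}
\int_b^{b'}S(\lambda)\,\frac{d\lambda}\lambda\le\frac1\epsilon\int_b^{b'}q.
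\end{equation}

Let $a=\inf\{\lambda\ge b:T(\lambda)\le\epsilon^2S(\lambda)\}$. On $[b,a[$ we have $S'=-S$, and hence $S\le2q$ by \eqref{e:q1}. This gives \eqref{e:step} over $[b,a[$, and we are done if $a=\infty$.

Otherwise, put $s=S(a)\le2q(a)$ and $\Theta(t)=\int_a^{a+t}T$. Since $T$ is decreasing and right continuous, $T\le\epsilon^2s$ on $[a,\infty[$. By \eqref{e:q2},
\begin{equation}\label{e:dyadic}
\int_{a+t}^{a+2t}q\ge2\epsilon s\qquad\text{whenever }t\ge1\text{ and }\Theta(t)\le2\epsilon s.
\end{equation}
As $q$ is integrable, $\Theta$ must eventually exceed $2\epsilon s$. Choose $R_1<R_2$ with $\Theta(R_j)=j\epsilon s$. Note that $R_1\ge1/\epsilon\ge8$.

We claim that $S(a+R_1)\le\epsilon s$. If not, then $S>\epsilon s\ge T/\epsilon$ on $[a,a+R_1]$, so $-S'\ge T/\epsilon$ there. Then $S$ would decrease by at least $s$, contrary to its positivity.

Similarly, there is $t\in[R_1,R_2]$ with $S(a+t)\le T(a+t)$. If not, then $-S'\ge T$ on $[a+R_1,a+R_2]$, and $S$ would decrease there by at least $\epsilon s$. For this $t$, \eqref{e:dyadic} gives
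$$
S(a+t)\le T(a+t)\le\frac{\Theta(t)}t\le\frac{2\epsilon s}t\le\frac1t\int_{a+t}^{a+2t}q.
$$
Since $S$ decreases, $[a+t,a+2t]$ contains a good point $b'$. Finally, we apply \eqref{e:dyadic} to $2^{-j}t$ for $1\le j\le\lfloor\log_2t\rfloor$. As $a\ge1$ and $t\ge8$,
\[
\int_a^{b'}S(\lambda)\,\frac{d\lambda}\lambda\le s\log(1+2t)\le2s\lfloor\log_2t\rfloor\le\frac1\epsilon\int_a^{a+t}q.
\]
This proves \eqref{e:step}.
\end{proof}

We can now prove the first half of the main result.

\begin{thm}\label{thm:local}
If $f\in\G(I)$, then there is an admissible $\Delta$ such that
$$
m\{\zeta\in I:\tilde f(\zeta)>\lambda\}\ge\Delta(\lambda)\qquad\text{for all }\lambda\ge0.
$$
If $f$ is bounded above or bounded below on $I$, one may take $\Delta(\lambda)=ce^{-\lambda}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:ode}, the solution of \eqref{e:ode} tends to $0$. So the decreasing function $\Delta_0=\min\{S,\epsilon^{-2}T\}$ satisfies
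$$
\int_\lambda^\infty\Delta_0=S(\lambda)\ge\Delta_0(\lambda),\qquad
\int_{\lambda_0}^\infty\Delta_0(\lambda)\log\frac\lambda{\lambda_0}\,d\lambda=\int_{\lambda_0}^\infty S(\lambda)\,\frac{d\lambda}\lambda<\infty.
$$
It is positive because $S$ is. Hence $\Delta(\lambda)=c\Delta_0(\lambda+\lambda_0)$ is admissible. For small $c$, \eqref{e:T} gives $\Delta(\lambda)\le D_I(\lambda+\lambda_0)\le D_I(\lambda)$. The last assertion follows from \eqref{e:T}, \eqref{e:q1}, and the last part of Lemma~\ref{lem:q}.
\end{proof}

For $f$ bounded on both sides, the last assertion can also be obtained from \eqref{e:GMV} and the localization in \cite[Section~4]{NV}. In general, the exponential bound holds outside a very sparse set. Let $\tau_1=1$ and $\tau_{n+1}=\exp\tau_n$.

\begin{cor}\label{cor:sparse}
Let $f\in\G(I)$. There is $c>0$ such that $D_I(\lambda)\ge ce^{-\lambda}$ for all $\lambda\ge0$ outside a finite or infinite sequence of compact intervals $[a_n,b_n]$ with
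$$
a_{n+1}-b_n\ge\tau_n\,e^{(b_n-a_n)/2}.
$$
\end{cor}

\begin{proof}
Choose a continuous admissible $\Delta$ with $c\Delta\le D_I$, normalized so that the increasing function $\sigma(\lambda)=\frac1{20}e^\lambda\int_\lambda^\infty\Delta$ satisfies $\sigma(0)=3$. We must cover the closed set $X=\{\lambda:\Delta(\lambda)\le e^{-\lambda}\}$, which we may assume is nonempty.

Let $a\in X$ and $s=\sigma(a)$. Call a component $]\alpha,\beta[$ of $[a,\infty[\,\setminus X$ \emph{long} if $\beta-\alpha\ge se^{(\alpha-a)/2}$. Let $]b,a'[$ be the first long component, with $b=\infty$ if there is none. The points $\lambda\in[a,b[$ for which $\max(X\cap[a,\lambda])$ lies in $[a+j,a+j+1[$ form a set of measure at most $1+se^{(j+1)/2}$, and $\Delta\le e^{-a-j}$ on this set. Therefore
$$
\int_a^b\Delta\le e^{-a}\sum_{j\ge0}e^{-j}\bigl(1+se^{(j+1)/2}\bigr)\le10se^{-a}=\frac12\int_a^\infty\Delta.
$$
So $b<\infty$, and $\int_{b+s}^\infty\Delta\ge9se^{-a}$. If $a'<\infty$, then $a'\in X$ and
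$$
\sigma(a')\ge\sigma(b+s)\ge\tfrac9{20}se^s\ge e^s.
$$
Start from $a_1=\min X$ and repeat this step, with $b_n=b$ and $a_{n+1}=a'$, stopping if $a'=\infty$. Then $\sigma(a_n)\ge\tau_n$, which proves the claim.
\end{proof}

\section{Converse results}\label{sec:converse}

For $x,t>0$, let
$$
k_x(t)=\frac1t\log\Bigl|\frac{x+t}{x-t}\Bigr|,\qquad\text{so that}\qquad\int_0^\infty k_x(t)\,dt=\frac{\pi^2}2.
$$

\begin{lem}\label{lem:kernel}
There is an absolute constant $\kappa>1$ with the following property. If $0\le\alpha<\beta<\infty$, $\nu\ge0$, and $\int_\alpha^t\nu\ge\kappa(t-\alpha)$ for $\alpha<t<\beta$, then $\int_\alpha^\beta k_x\nu\ge\int_\alpha^\beta k_x$ for every $x>0$.
\end{lem}

\begin{proof}
By scaling, it is enough to consider $k=k_1$. The function $\underline k(t)=\inf_{]\alpha,t]}k$ is nonnegative and decreasing, so
$$
\int_\alpha^\beta k\nu\ge\int_\alpha^\beta\underline k\,\nu\ge\kappa\int_\alpha^\beta\underline k.
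$$
It remains to show that $\int_\alpha^\beta k\le\kappa\int_\alpha^\beta\underline k$. The function $k$ increases from $k(0)=2$ on $[0,1[$ and decreases on $]1,\infty[$, and $k(2)<2$. If $\alpha\ge1$, then $\underline k=k$. If $\alpha<1$, then $\underline k=k$ on $]\alpha,\beta[$ except on an interval $]\alpha,\gamma[\,\subset\,]0,2[$, where $\underline k=k(\alpha)$. On $[0,2]$ we have $k(t)\asymp\log(e/|1-t|)$. The mean of $\log\frac{1-\alpha}{|1-t|}$ over $]\alpha,\gamma[$ equals the mean of $\log(1/|s|)$ over an interval with left endpoint $-1$, and so is at most $2$. Hence the mean of $k$ over $]\alpha,\gamma[$ is at most an absolute constant times $k(\alpha)$.
\end{proof}

\begin{thm}\label{thm:converse}
Let $\Delta$ be admissible and let $I$ be an arc. There is $f\in\G(I)$, with $|f|\ge\pi/2$ a.e.\ on $\T$, such that
$$
m\{\zeta\in\T:\tilde f(\zeta)>\lambda\}\le C\Delta(\lambda)\qquad\text{for all }\lambda\ge0.
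$$
Moreover, $f\in L^p(\T)$ for every $1<p<\infty$ such that $\int_0^\infty\Delta(\lambda)\lambda^{p-1}d\lambda<\infty$.
\end{thm}

\begin{proof}
We may assume that $1$ is an interior point of $I$. By Lemma~\ref{lem:adm}, we may also assume that $\Delta\in C^1$, $\Delta'<0$, and $\Delta(0)=1$. Put $\Delta(\lambda)=e^{-\lambda}$ for $\lambda<0$. The first inequality in \eqref{e:adm} then holds on $\R$. The inverse $v\colon]0,\infty[\,\to\R$ of $\Delta$ is decreasing and locally Lipschitz. Set
$$
\bar v(t)=\frac1t\int_0^tv,\qquad\rho(t)=\bar v(t)-v(t)=\frac1t\int_{v(t)}^\infty\Delta\ge1.
$$
Then $-t\bar v'=\rho$ and $-tv'=(t\rho)'$. Also, $t\rho(t)\to0$ as $t\to0$, and $\rho(t)\to1$ as $t\to\infty$. Define
$$
v_1=\min\{\bar v,v+\kappa\},\qquad\nu(t)=-tv_1'(t).
$$
The function $v_1$ is strictly decreasing and locally Lipschitz, and $v\le v_1\le v+\kappa$.

On $\{\rho\le\kappa\}$ we have $v_1=\bar v$, so $\nu=\rho\ge1$ a.e.\ there. On a component $]\alpha,\beta[$ of $\{\rho>\kappa\}$ we have $v_1=v+\kappa$, so
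$$
\int_\alpha^t\nu=t\rho(t)-\kappa\alpha\ge\kappa(t-\alpha).
$$
Applying Lemma~\ref{lem:kernel} to each component, we obtain
\begin{equation}\label{e:gap}
\frac1\pi\int_0^\infty k_x\nu\ge\frac1\pi\int_0^\infty k_x=\frac\pi2,\qquad x>0.
\end{equation}

For $\delta>0$, let $V(e^{i\theta})=v_1(\delta|\tan(\theta/2)|)$. The negative part of $V$ has only a logarithmic singularity, and
\begin{equation}\label{e:V}
m\{V>\lambda+\kappa\}\le m\{\delta|\tan(\theta/2)|<\Delta(\lambda)\}\le\Delta(\lambda)/\delta.
\end{equation}
Hence $V\in L\log L$, and $V\in L^p$ under the additional assumption. By monotone convergence, we can fix $\delta$ so small that $\int V\,dm\ge\kappa$. Put $f=-\widetilde V$. Then $f$ belongs to $L^1$, respectively $L^p$, and $\tilde f=V-\int V\,dm\le V-\kappa$. Thus \eqref{e:V} gives the required bound.

It remains to verify the gap. Let $0<\theta<\pi$ and $x=\delta\tan(\theta/2)$. The set $\{V>v_1(t)\}$ is the arc $]-\psi,\psi[$ with $\delta\tan(\psi/2)=t$. At $e^{i\theta}$, the conjugate of its indicator function equals
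$$
\frac1\pi\log\left|\frac{\sin((\theta+\psi)/2)}{\sin((\theta-\psi)/2)}\right|=\frac t\pi k_x(t)\ge0.
$$
Integrating over the levels $v_1(t)\in[-n,n]$ gives the conjugate of $V$ truncated at $\pm n$. These conjugates tend to $\widetilde V$ in measure, so monotone convergence gives $\widetilde V(e^{i\theta})=\frac1\pi\int_0^\infty k_x\nu$ a.e. Since $f$ is odd, \eqref{e:gap} shows that $f\ge\pi/2$ a.e.\ on $]-\pi,0[$ and $f\le-\pi/2$ a.e.\ on $]0,\pi[$.
\end{proof}

\begin{exam}\label{ex:plateau}
Let $b_0=0$, and let $a_n,L_n\ge1$ and $b_n=a_n+L_n$ satisfy $b_{n-1}<a_n$. Put $c_1=1$, $c_{n+1}=c_ne^{L_n}/L_n$, and
$$
\Delta(\lambda)=\begin{cases}c_ne^{-\lambda},&b_{n-1}\le\lambda<a_n,\\ c_ne^{-a_n}/L_n,&a_n\le\lambda\le b_n.\end{cases}
$$
Thus $\Delta$ drops by the factor $L_n$ at $a_n$ and then stays constant on an interval of length $L_n$. For $b_{n-1}\le\lambda<a_n$ we have $\int_\lambda^{b_n}\Delta=\Delta(\lambda)$, and the first inequality in \eqref{e:adm} follows for all $\lambda$. With $w_1(\lambda)=\log\lambda$ and $w_p(\lambda)=\lambda^{p-1}$ for $p>1$,
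\begin{equation}\label{e:moments}
\int_{a_1}^\infty\Delta\,w_p\le C_p\sum_nc_ne^{-a_n}w_p(b_n).
\end{equation}

In particular, take $a_1\ge4$, $a_{n+1}=\exp a_n$, and $L_n=a_n/2$. By induction, $c_n\le\sqrt{a_n}$, so the sum is finite for every $p$. Theorem~\ref{thm:converse} gives $f\in\G(I)\cap\bigcap_{p<\infty}L^p$, with a gap on all of $\T$, such that
\begin{equation}\label{e:tower}
e^{a_n}D_\T(a_n)\le Ca_n^{-1/2}.
\end{equation}
So \eqref{e:GMV} does not extend to unbounded functions.
\end{exam}

\begin{cor}\label{cor:rates}
Let $f\in\G(I)$. As $\lambda\to\infty$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $e^{-\lambda}\log(1/D_I(\lambda))\to0$;
\item $e^{-p\lambda/(p-1)}/D_I(\lambda)\to0$ if $f\in L^p(\T)$, $1<p<\infty$.
\end{enumerate}
Both are optimal: given a positive function $\eta(\lambda)\to0$, there is $f$ in the respective class for which the expression exceeds $\eta(\lambda)$ for arbitrarily large $\lambda$.
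\end{cor}

\begin{proof}
Take $\Delta$ from Theorem~\ref{thm:local} and $S$ from Lemma~\ref{lem:adm}, so that $S(\lambda)\ge ce^{-\lambda}$. Put $L=S(\lambda)/\Delta(\lambda)\ge1$. Then $S\ge S(\lambda)/2$ on $[\lambda,\lambda+L/2]$, and hence
$$
\frac c2e^{-\lambda}\log\Bigl(1+\frac L{2\lambda}\Bigr)\le\int_\lambda^\infty S(x)\,\frac{dx}x\to0.
$$
So $\log L=o(e^\lambda)$, which gives (i). For (ii) we need only \eqref{e:int} and H\"older's inequality:
$$
ce^{-\lambda}\le\int_I(\tilde f-\lambda)^+dm\le\|(\tilde f-\lambda)^+\|_p\,D_I(\lambda)^{1-1/p}.
$$

For optimality, use Example~\ref{ex:plateau} with $L_n$ defined by $w_p(L_n)=2^{-n}e^{a_n}/c_n$, where $p=1$ in case (i). The number $c_n$ is determined before $a_n$ is chosen, so we may take $a_n$ so large that $L_n\ge a_n$. Then the sum in \eqref{e:moments} is finite. Moreover, with $\Delta$ in place of $D_I$, the expression in (i) or (ii) at $\lambda=a_n$ is at least a number $d_n>0$ that depends only on $n$, $p$, and $c_n$. Choose $a_n$ so that also $\eta(a_n)<d_n/n$, and apply Theorem~\ref{thm:converse}.
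\end{proof}

\section{Necessary and sufficient condition for \texorpdfstring{$Y$}{Y}-integrability}\label{sec:Y}

For $x\ge0$, write $Y_1(x)=Y(x)+x\log(1+x)$, and $Y_p(x)=Y(x)+x^p$ if $p>1$.

\begin{thm}\label{thm:Y}
Let $Y\colon\R\to[0,\infty[$ be increasing, let $I$ be an arc, and let $1\le p<\infty$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y(\tilde f)\notin L^1(I)$ for every $f\in\G(I)\cap L^p(\T)$.
\item There are increasing convex Lipschitz functions $\Phi$ on $[0,\infty[$, with $\Phi(0)$ arbitrarily large, such that $\Phi-\Phi'\le Y_p$ a.e.
\end{enumerate}
For $p=\infty$, \textup{(a)} holds if and only if $\int_0^\infty Y(x)e^{-x}dx=\infty$.
\end{thm}

\begin{proof}
Suppose that $f\in\G(I)\cap L^p$ and $Y(\tilde f)\in L^1(I)$. Choose an admissible $\Delta\le D_I$ of class $C^1$. Since $Y$ is increasing, $\int_0^\infty Y|\Delta'|\le\int_IY(\tilde f)\,dm$. The remaining term of $Y_p$ is also integrable against $|\Delta'|$, by \eqref{e:adm} if $p=1$, and because $\tilde f\in L^p$ if $p>1$.

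Let $\Phi$ be as in (b). The function $\Phi'$ is bounded, nonnegative, and increasing, and $\int_\lambda^\infty|\Delta'|\le\int_\lambda^\infty\Delta$ for all $\lambda\ge0$. Hence $\int_0^\infty\Phi'|\Delta'|\le\int_0^\infty\Phi'\Delta$. Integration by parts gives
$$
\Delta(0)\Phi(0)=\int_0^\infty\bigl(\Phi|\Delta'|-\Phi'\Delta\bigr)\le\int_0^\infty(\Phi-\Phi')|\Delta'|\le\int_0^\infty Y_p|\Delta'|<\infty.
$$
So (b) fails.

Conversely, suppose that (b) fails. Fix $A>0$ larger than all possible values of $\Phi(0)$. The function $W(x)=\int_{(x-1)^+}^xY_p$ is increasing and locally Lipschitz, with $W(0)=0$ and $W(x)\le Y_p(x)\le W(x+1)$. Consider the equation
$$
\Phi'(x)=\max_{0\le s\le x}\bigl(\Phi(s)-W(s)\bigr),\qquad\Phi(0)=A.
$$
Its right side is $1$-Lipschitz in $\Phi$ for the supremum norm on $[0,x]$, so Picard iteration gives a $C^1$ solution on $[0,\infty[$. This solution is increasing and convex, and $Z=\Phi-\Phi'$ satisfies $Z\le W\le Y_p$. By the choice of $A$, the derivative $\Phi'$ is unbounded. It is locally constant outside the closed set $X=\{Z=W\}$, so $X$ is unbounded. Also $0\in X$.

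Put $\beta(x)=\min(X\cap[x,\infty[)$, and define
$$
S(x)=\exp\Bigl(-\int_0^x\frac{dy}{1+\beta(y)-y}\Bigr),\qquad\Delta=S\circ\beta.
$$
On a complementary interval $]a,b[$ of $X$ we have $S(x)=(1+b-x)S(b)$. It follows that $S'=-\Delta$ a.e. The decreasing function $\Delta$ is thus integrable and tends to $0$, and so does $S$. Hence $\Delta(x)\le S(x)=\int_x^\infty\Delta$.

The measures $d\Delta$ and $d\Phi'$ are carried by $X$, where $W=Z$ and $\Delta=S$. For $b\in X$, integration by parts therefore gives $\int_0^b\Delta\,d(W-Z)=0$, and
$$
\int_0^b\Delta\,dW=\int_0^b\Delta\Phi'\,dx-\int_0^b\Delta\,d\Phi'=-\int_0^bd(S\Phi')\le\Phi'(0)=A.
$$
Now $W'(x+1)=Y_p(x+1)-Y_p(x)$ is at least $\log(1+x)$ if $p=1$, and at least $x^{p-1}$ if $p>1$. So Theorem~\ref{thm:converse} applies to $\Delta(\cdot+1)$. It gives $f\in\G(I)\cap L^p$ with
$$
\int_\T Y(\tilde f)\,dm\le\int_\T W(1+\tilde f^+)\,dm=W(1)+\int_0^\infty D_\T(\lambda)W'(\lambda+1)\,d\lambda<\infty.
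$$
So (a) fails.

Let $p=\infty$. If the integral diverges, (a) follows from the last assertion of Theorem~\ref{thm:local}. If it converges, take a rotation of $f(e^{i\theta})=-\frac\pi2\operatorname{sgn}\theta$, $|\theta|<\pi$, for which $\tilde f=-\log|\tan(\theta/2)|$ and $D_\T(\lambda)\le e^{-\lambda}$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:Y} contains \cite[Theorem~4.5]{NV}. Let $Y\ge0$ be convex with $\int_0^\infty Y(x)e^{-x}dx=\infty$. Replacing $Y(x)$ by $\inf_{s\ge x}Y(s)$, we may assume that $Y$ is increasing. Let $Z_n$ equal $Y$ on $[0,n]$ and continue along a supporting line at $n$. Then $\Phi_n(x)=\int_0^\infty Z_n(x+s)e^{-s}ds$ is increasing, convex, and Lipschitz, $\Phi_n-\Phi_n'=Z_n\le Y$, and $\Phi_n(0)\to\infty$.
\end{rem}

\begin{exam}
Let $0<\lambda_k\uparrow\infty$, $g_k=\lambda_{k+1}-\lambda_k$, and $Y=\sum_ke^{\lambda_k}\chi_{]\lambda_k,\infty[}$. Then
$$
\int_0^\infty Y(x)e^{-x}dx=\infty,\qquad\int_IY(\tilde f)\,dm=\sum_ke^{\lambda_k}D_I(\lambda_k).
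$$
If $\lambda_{k+1}=\exp\lambda_k$, the sum can be finite by \eqref{e:tower}. So convexity cannot simply be replaced by monotonicity in \eqref{e:NV}.

Now let $\lambda_k$ be $k^3$, or a fixed iterate of the exponential function evaluated at $k$. A convex function $Z$ with $0\le Z\le Y$ satisfies $Z(\lambda_k+t)\le C(e^{\lambda_{k-1}}+te^{\lambda_k}/g_k)$ for $0\le t\le g_k$, so $\int_0^\infty Z(x)e^{-x}dx<\infty$. Nevertheless, \eqref{e:NV} holds for every $f\in\G(I)$.

Indeed, otherwise all large $\lambda_k$ would lie in the intervals of Corollary~\ref{cor:sparse}. If $\lambda_k$ is the last of them in $[a_n,b_n]$, then $g_k\ge\tau_ne^{(b_n-a_n)/2}$. Since $g_k<e^{g_{k-1}/2}$ for large $k$, all but finitely many intervals contain at most one $\lambda_k$. Hence $g_k\ge\tau_{k-k_0}$ for some $k_0$ and all large $k$, which is false.
\end{exam}

\section{The complex case}\label{sec:complex}

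An open strip \emph{separates} a compact set $K\subset\C$ if it misses $K$ and has points of $K$ on both sides. Let $\gamma(K)$ be the supremum of the widths of such strips, or $0$ if there are none. By compactness, a positive supremum is attained. We write $\langle\xi,z\rangle=\Re(\bar\xi z)$.

We first consider a finite set $F$ with at least two points and $\gamma(F)<\pi$. Choose a nonempty finite set $F'$, disjoint from $F$, with two properties. Each of its points is a convex combination of all the points of $F$ with strictly positive coefficients, and any two points of $F\cup F'$ are joined by a chain in $F\cup F'$ with steps shorter than $\pi$. Such a set is obtained by subdividing the segments from the barycenter of $F$ to the points of $F$.

Call $g\colon\T\to F\cup F'$ \emph{tame} if it is a step function with finitely many jumps $J_j=g(t_j+)-g(t_j-)$, all satisfying $|J_j|<\pi$. Then
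\begin{equation}\label{e:jumps}
\tilde g(e^{it})=\frac1\pi\sum_jJ_j\log|e^{it}-e^{it_j}|,
\end{equation}
and so $\exp|\tilde g|\in L^1$. Our aim is to remove the values in $F'$.

\begin{lem}\label{lem:blocks}
There are a finite family $\mathcal F$ of tame functions and $R>0$ such that $\Lambda(y)=\exp\sqrt{R^2+|y|^2}$ has the following property. For all $x\in F'$ and $y\in\C$, some $g\in\mathcal F$ has mean $x$, equals $x$ near $1$, and satisfies
\begin{equation}\label{e:contract}
\int_{\{g\notin F\}}\Lambda(y+\tilde g)\,dm<\tfrac13\Lambda(y).
\end{equation}
\end{lem}

\begin{proof}
Fix $x\in F'$ and $|\xi|\le1$. We first find a tame $g$ with mean $x$, equal to $x$ near $1$, such that
\begin{equation}\label{e:direction}
\int_{\{g\notin F\}}\exp\langle\xi,\tilde g\rangle\,dm<\tfrac14.
\end{equation}
List $F$ as $z_1,\dots,z_k$ so that the numbers $\langle\xi,z_j\rangle$ increase. Consecutive ones differ by at most $\gamma(F)$. In the cyclic list $z_1,\dots,z_k,z_{k-1},\dots,z_2$, join each pair of neighbors by a chain with steps shorter than $\pi$, at least one of which passes through $x$.

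Let $g$ take the resulting values in order on consecutive arcs, giving each inserted point an arc of length $\delta$. Each inserted point is a convex combination of the $z_j$, and $x$ is one with positive coefficients. So the lengths of the other arcs can be chosen to make the mean $x$ and to stay bounded below as $\delta\to0$. After a rotation, $g=x$ near $1$.

On a group of consecutive short arcs beginning at $t_*$, write $t=t_*+\delta s$. By \eqref{e:jumps},
$$
\langle\xi,\tilde g(e^{it})\rangle=\frac1\pi\sum_j\langle\xi,J_j\rangle\log(\delta|s-j|)+O(1),
$$
where the sum is over the endpoints of the arcs in the group. Here $|\langle\xi,J_j\rangle|<\pi$ and $|\sum_j\langle\xi,J_j\rangle|\le\gamma(F)$. The integral in \eqref{e:direction} is therefore $O(\delta^{1-\gamma(F)/\pi})$, and \eqref{e:direction} holds for small $\delta$.

For fixed $g$, this integral is continuous in $\xi$ on the closed unit disk. By compactness, a finite family $\mathcal F$ serves all pairs $(x,\xi)$.

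The function $\log\Lambda$ is convex, its gradient $\xi(y)$ has modulus less than $1$, and its Hessian has norm at most $1/R$. Hence
$$
\frac{\Lambda(y+z)}{\Lambda(y)}\le e^{\langle\xi(y),z\rangle}+e^{|z|}\min\{1,|z|^2/R\}.
$$
Choose $R$ so large that $\int e^{|\tilde g|}\min\{1,|\tilde g|^2/R\}\,dm<1/12$ for all $g\in\mathcal F$. Then \eqref{e:direction} with $\xi=\xi(y)$ gives \eqref{e:contract}.
\end{proof}

\begin{lem}\label{lem:finite}
There is a function $f$ with essential range $F$ and $\exp|\tilde f|\in L^1(\T)$.
\end{lem}

\begin{proof}
Let $B=\max_{g\in\mathcal F}\int e^{|\tilde g|}dm$. For tame $u$, put
$$
\alpha(u)=\int_{\{u\notin F\}}\Lambda(\tilde u)\,dm,\qquad\beta(u)=\int_\T\Lambda(\tilde u)\,dm.
$$
We claim that there is a tame $u^*$, equal to $u$ on $\{u\in F\}$, with
\begin{equation}\label{e:iterate}
\alpha(u^*)\le\tfrac12\alpha(u),\qquad\beta(u^*)\le\beta(u)+B\alpha(u).
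\end{equation}

We may assume that $\alpha(u)>0$. The inequality \eqref{e:contract} is an open condition on $y$, and $\tilde u$ is continuous away from the jumps. We can therefore choose finitely many disjoint closed arcs $Q_j\subset\{u\notin F\}$, containing no jumps and with roots of unity as endpoints, as follows. On $Q_j$ we have $u=x_j$, and a single $g_j\in\mathcal F$ satisfies the conclusion of Lemma~\ref{lem:blocks} for $x_j$ and all $y\in\tilde u(Q_j)$. The rest of $\{u\notin F\}$ contributes less than $\alpha(u)/7$ to $\alpha(u)$.

Let $n$ be a common multiple of the orders of the endpoints. Define $u_n(\zeta)=g_j(\zeta^n)$ on $Q_j$, and $u_n=u$ elsewhere. Since $g_j=x_j$ near $1$, the function $u_n$ is tame. Moreover,
\begin{equation}\label{e:error}
\Bigl|\tilde u_n(\zeta)-\tilde u(\zeta)-\sum_j\chi_{Q_j}(\zeta)\tilde g_j(\zeta^n)\Bigr|\le\sum_j\frac C{1+n\operatorname{dist}(\zeta,\partial Q_j)}.
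\end{equation}
To see this, let $J$ be an arc between consecutive $n$th roots of unity. The bounded function $\chi_J(\zeta)(g_j(\zeta^n)-x_j)$ has mean zero and vanishes within $c/n$ of the endpoints of $J$. So its conjugate at $\zeta\notin J$ is $O((1+n\operatorname{dist}(\zeta,J))^{-2})$. If $\zeta\notin Q_j$, sum over the arcs $J$ inside $Q_j$. If $\zeta\in Q_j$, sum over those outside $Q_j$, and use that the conjugate of $g_j(\zeta^n)$ is $\tilde g_j(\zeta^n)$.

The right side of \eqref{e:error} is bounded and tends to $0$ locally uniformly away from the endpoints. Recall that $\log\Lambda$ is $1$-Lipschitz and that $\tilde u$ is uniformly continuous on $Q_j$. Splitting $Q_j$ into the arcs $J$, each of which contributes $O(1/n)$, we obtain
$$
\lim_{n\to\infty}\int_{Q_j\cap\{u_n\notin F\}}\Lambda(\tilde u_n)\,dm=\int_{Q_j}\int_{\{g_j\notin F\}}\Lambda\bigl(\tilde u(\zeta)+\tilde g_j(\omega)\bigr)\,dm(\omega)\,dm(\zeta).
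$$
By \eqref{e:contract}, this is at most $\frac13\int_{Q_j}\Lambda(\tilde u)\,dm$. In the same way, the limit of the integral over all of $Q_j$ is at most $B\int_{Q_j}\Lambda(\tilde u)\,dm$. Outside the $Q_j$, dominated convergence applies. Thus
$$
\lim\alpha(u_n)\le(\tfrac13+\tfrac17)\alpha(u),\qquad\lim\beta(u_n)\le\beta(u)+(B-1)\alpha(u),
$$
and \eqref{e:iterate} holds for $u^*=u_n$ with $n$ large.

Start with a tame $f_0$ that takes every value in $F$, and put $f_{k+1}=f_k^*$. The sets $\{f_k\notin F\}$ decrease and have measure at most $\alpha(f_k)\le2^{-k}\alpha(f_0)$. So $f_k$ converges in $L^2$ to a function $f$ with essential range $F$. Along a subsequence, $\tilde f_k\to\tilde f$ a.e., and Fatou's lemma gives $\int\Lambda(\tilde f)\,dm\le\beta(f_0)+2B\alpha(f_0)$.
\end{proof}

\begin{thm}\label{thm:complex}
Let $K\subset\C$ be nonempty and compact, and let $I$ be an arc. The following are equivalent.
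\begin{enumerate}[label=\textup{(\alph*)}]
\item $\exp|\tilde f|\notin L^1(I)$ for every bounded complex-valued $f$ whose essential range on $I$ is $K$.
\item Some open strip of width $\pi$ separates $K$.
\end{enumerate}
\end{thm}

\begin{proof}
That (b) implies (a) is \cite[Corollary~5.2]{NV}. It also follows from Theorem~\ref{thm:local}, since $\langle\xi,f\rangle\in\G(I)$ for one of the two unit normals $\xi$ of the strip.

Suppose that (b) fails, so that $\gamma(K)<\pi$. We may assume that $K$ has at least two points. Choose $r>1$ and $\eta>0$ with
$$
r(\gamma(K)+2\eta)<\pi,\qquad2r'\eta<\pi/2,
$$
where $r'=r/(r-1)$. Let $F\subset K$ be a finite $\eta$-dense set with at least two points. Then $\gamma(F)\le\gamma(K)+2\eta$. Lemma~\ref{lem:finite}, applied to $rF$, gives $u$ with essential range $F$ and $\exp(r|\tilde u|)\in L^1$.

On each set $\{u=z\}$, $z\in F$, let $f$ take the values of a dense sequence in $K\cap\{w:|w-z|\le\eta\}$, each on a set of positive measure. Then $f$ has essential range $K$, and $|f-u|\le\eta$. Applying \eqref{e:Z} to the real and imaginary parts of $f-u$ gives $\exp(r'|\tilde f-\tilde u|)\in L^1$. By H\"older's inequality, $\exp|\tilde f|\in L^1(\T)$. For large $n$, the function $f(\zeta^n)$ has essential range $K$ on $I$, and its conjugate is $\tilde f(\zeta^n)$. So (a) fails.
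\end{proof}

\begin{exam}
In \cite[Section~5]{GMV}, the size of a gap in a plane set is measured by the distance between two parts of the set. No gap of this kind is sufficient. The set $K=\{|z|\le1\}\cup\{R\le|z|\le R+1\}$ has such a gap of size $R-1$, while $\gamma(K)=0$. For the vertices of an equilateral triangle, (a) holds exactly when the side length is at least $2\pi/\sqrt3$.
\end{exam}

\end{document}
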